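\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\frakh}{\mathfrak{h}}

\thanks{Keywords: $C^*$-modules, \'etale groupoids, frames of translates, Wannier basis}
\thanks{MSC (2020): 46L08, 42C15, 81R60}

\begin{document}

\title{Module frames and Wannier bases over \'etale groupoids:\\ a short proof}
\author{Claude}
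\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourne and Mesland showed that module frames over the $C^*$-algebra of an \'etale groupoid with compact unit space correspond to frames of translates in the Hilbert space localisations, and that a projective module yields orthonormal bases of translates exactly when it is free. We give a short proof, which includes the twisted and regular versions. The correspondence is reduced to one scalar identity, in which neither the groupoid equivalence nor the twist appears. Regularity comes from one binomial series. For gapped Schr\"odinger operators on Delone sets, the same series gives exponential decay.
\end{abstract}

\maketitle

\parindent=0.0in
\parskip=0.04in

\section{Introduction}

Many expansions in harmonic analysis are produced by letting a discrete family of operators act on a few vectors, called windows. When the operators come from a group, the windows can often be placed in a $C^*$-module over the group algebra. Spanning properties of the system then become algebraic properties of the module. For Gabor frames this was found by Luef~\cite{Luef09}, using the Heisenberg modules of Rieffel~\cite{Rie88}, and developed further in~\cite{AE20,BEV22}.

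In solid state physics one asks for an orthonormal basis of a spectral subspace made from translates of well-localised windows, a Wannier basis. Topology can obstruct such a basis while still allowing a tight frame~\cite{Kuc09}. For symmetry groups of polynomial growth, Ludewig and Thiang proved that a rapidly decaying Wannier basis exists precisely when an associated projective module is free~\cite{LT20}.

Bourne and Mesland~\cite{BM21} extended this picture to the bimodule of a groupoid equivalence $\calG\leftarrow Z\to\calH$, with $\calH$ \'etale and $\calH^{(0)}$ compact, and so to aperiodic solids. Their argument has two layers. First, they localise rank-one operators by a change of variables on $Z$, repeat the computation with cocycle identities in the twisted case, and compare module and Hilbert space reconstruction formulas. Second, they obtain regular windows from the differential seminorms of Blackadar and Cuntz~\cite{BC91}, a linking algebra and the holomorphic functional calculus.

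The aim of this note is to remove both layers. The tight frame condition involves only absolute values of coefficients, and these are the absolute values of a function on $\calH$. So we never compute on $Z$ or with the cocycle. For regularity we only have to sum the powers of one strict contraction, and this remains a contraction in a $C^k$-norm once the derivatives are given a small weight.

\subsection*{Outline and main results}

Section~\ref{sec:prelim} fixes the setting. In Section~\ref{sec:main}, Theorem~\ref{thm:frames} matches module frames with normalised tight frames of translates, for an arbitrary $C^*$-module over a twisted algebra $C^*_r(\calH,\sigma)$. It contains the main result of Bourne and Mesland \cite[Theorem 3.4]{BM21} and its twisted form \cite[Proposition 4.4]{BM21}. Theorem~\ref{thm:free} constructs finite frames of any order of regularity for a projective module, and shows that their translates can be made orthonormal exactly when the module is free. It contains \cite[Theorems 3.8 and 3.10, Proposition 4.5]{BM21}. No result of~\cite{BM21} is used in the proofs.

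Section~\ref{sec:delone} is an application and is not needed for these theorems. There we recover \cite[Theorems 5.15 and 5.22]{BM21} on Delone sets, and improve the decay in the latter from superpolynomial to exponential. We do not revisit the results of~\cite{BM21} on Chern numbers.

Several ingredients are borrowed. Reading a module inner product as a list of frame coefficients goes back to~\cite{Rie88,Luef09} and underlies~\cite{AE20,BEV22}; see~\cite{LMZ26} for related work on tiling groupoids. Our definition of translates is an identity from \cite[Lemma 3.3]{BM21}, and our test for orthonormality shortens a computation made there. Normalising by the inverse square root of the frame operator is classical and also appears in \cite[Lemma 2.9]{BM21}. Rescaling derivations is a familiar device for differential norms, cf.~\cite{BC91}, and its exponential form is the method of Combes and Thomas~\cite{CT73}. A passage from rapid to exponential decay for lattice Wannier bases, without covariance, is given in~\cite{Bols26}.

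\section{Preliminaries}\label{sec:prelim}

\subsection{Hilbert space and $C^*$-module frames}

Inner products are linear on the right. A family $\{g_j\}$ in a Hilbert space is a \emph{normalised tight frame} if $\sum_j|\langle g_j,\psi\rangle|^2=\|\psi\|^2$ for all $\psi$, or equivalently for all $\psi$ in a dense subspace. The orthonormal bases are the normalised tight frames that are orthonormal.

Let $E$ be a right $C^*$-module over a unital $C^*$-algebra $B$, and write $\Theta_{e,f}\xi=e(f\mid\xi)$. A countable family $\{e_j\}_{j\in J}$ in $E$ is a \emph{frame} if $\sum_j\Theta_{e_j,e_j}$ converges strictly to $1$. Equivalently~\cite{FL02},
\begin{equation}\label{eq:frame}
 (\xi\mid\xi)=\sum_{j\in J}(\xi\mid e_j)(e_j\mid\xi)\quad\text{in norm, for all }\xi\in E.
\end{equation}
Indeed, \eqref{eq:frame} puts $D_F=1-\sum_{j\in F}\Theta_{e_j,e_j}$ between $0$ and $1$ for finite $F\subset J$, so that $\|D_F\xi\|^2\le\|(\xi\mid D_F\xi)\|\to0$. The other direction is clear.

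We identify a tuple $w=(w_1,\dots,w_m)$ in $E$ with the adjointable operator $B^m\to E$, $(b_j)\mapsto\sum_jw_jb_j$. Then $ww^*=\sum_j\Theta_{w_j,w_j}$, and $w^*w$ is the matrix with entries $(w_i\mid w_j)$.

\subsection{Groupoid $C^*$-algebras and localisation}

All groupoids are second countable, locally compact and Hausdorff. Throughout, $\calH$ is \'etale with compact unit space $X$, $\sigma$ is a continuous $2$-cocycle on $\calH$, and $B=C^*_r(\calH,\sigma)$. The unit of $B$ is the indicator function of $X$. We need one standard fact about $B$.

\begin{prop}[{\cite[Proposition II.4.2]{Ren80}}]\label{prop:renault}
The identity map of $C_c(\calH)$ extends to an injective linear contraction $B\to C_0(\calH)$. Regarding elements of $B$ as functions in this way, we have
\begin{equation}\label{eq:renault}
 (a^*b)(x)=\sum_{\alpha\in r^{-1}(x)}\overline{a(\alpha^{-1})}\,b(\alpha^{-1}),\qquad a,b\in B,\ x\in X.
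\end{equation}
\end{prop}

Thus evaluation at $x\in X$ is a state, and $b=0$ whenever $(b^*b)(x)=0$ for all $x\in X$. The \emph{localisation} $E_x$ of a $C^*$-module $E$ over $B$ is its Hausdorff completion for the form $\langle\xi_x,\eta_x\rangle=(\xi\mid\eta)(x)$, where $\xi_x$ denotes the image of $\xi$. For a closed submodule $E'\subset E$, the space $E'_x$ is the closure of the image of $E'$ in $E_x$.

\subsection{Groupoid equivalences and derivations}\label{subsec:equiv}

Let $\calG$ have a Haar system $\nu$, and let $\calG\xleftarrow{\rho}Z\xrightarrow{\phi}\calH$ be a groupoid equivalence~\cite{MRW87}. As in~\cite{BM21}, there are two cases.
\begin{enumerate}
\item The equivalence is arbitrary and $\sigma=1$.
\item $X\subset\calG^{(0)}$ is an abstract transversal, $Z=s^{-1}(X)$ and $\calH=Z\cap r^{-1}(X)$. Here $\sigma$ is restricted from a $2$-cocycle on $\calG$ with $\sigma(\gamma,\gamma^{-1})=1$.
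\end{enumerate}
In both cases $C_c(Z)$ completes to a Morita equivalence bimodule $L^2(Z)$ between $A=C^*_r(\calG,\sigma)$ and $B$~\cite{SW12,SW13}. Our proofs use only that $A$ acts on it by compact operators. To interpret the results, recall that for $\xi\in C_c(Z)$, $b\in C_c(\calH)$ and $z\in Z_x=\phi^{-1}(x)$,
\begin{equation}\label{eq:bimodule}
 (\xi\mid\xi)(x)=\int_\calG|\xi(\gamma^{-1}z)|^2\,\mathrm{d}\nu^{\rho(z)}(\gamma),\qquad
 (\xi b)(z)=\sum_{\alpha\in r^{-1}(x)}\xi(z\alpha)\,b(\alpha^{-1})\,\sigma(z\alpha,\alpha^{-1}).
\end{equation}
By the first formula, the localisation of $L^2(Z)$ is $\frakh_x=L^2(Z_x)$, and $\xi_x$ is the restriction of $\xi$. The algebra $A$ acts on $\frakh_x$ by $\pi_x(a)\xi_x=(a\xi)_x$.

Regularity is measured by commuting derivations $\partial_1,\dots,\partial_d$ on each of $C_c(\calG)$ and $C_c(\calH)$, and commuting linear maps $\nabla_1,\dots,\nabla_d$ on $C_c(Z)$, subject to the Leibniz rules
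\begin{equation}\label{eq:leibniz}
\begin{gathered}
 \nabla_i(a\xi)=(\partial_ia)\xi+a\nabla_i\xi,\qquad
 \nabla_i(\xi b)=(\nabla_i\xi)b+\xi\,\partial_ib,\\
 \partial_i(\xi\mid\eta)=(\xi\mid\nabla_i\eta)-(\nabla_i\xi\mid\eta).
\end{gathered}
\end{equation}
For $l\in\N$ and $t>0$ put
\[
 \|\xi\|_{l,t}=\sum_{\mu\in\N^d,\ |\mu|\le l}\frac{t^{|\mu|}}{\mu!}\,\|\nabla^\mu\xi\|,
\]
and similarly for the two algebras, with derivatives of matrices and vectors taken entrywise. Changing $t$ gives an equivalent norm.

For $0\le k\le\infty$, let $\calA_k$, $\calE_k$, $\calB_k$ be the completions of $C_c(\calG)$, $C_c(Z)$, $C_c(\calH)$ in the norms with $l\le k$. As in~\cite{BM21}, they are taken to be subspaces of $A$, $L^2(Z)$, $B$, that is, the derivations are closable. Iterating \eqref{eq:leibniz} shows that both actions and the $B$-valued inner product are continuous in these norms. Hence they extend to the completions, together with the Leibniz rules up to order $k$. The case $k=0$ needs no derivations and returns $A$, $L^2(Z)$, $B$.

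\section{Frames of translates and Wannier bases from module frames}\label{sec:main}

\subsection{Localised frames}

Let $E$ be any right $C^*$-module over $B$. Given $x\in X$ and $\alpha\in r^{-1}(x)$, choose $b_\alpha\in C_c(\calH)$ whose restriction to the discrete set $s^{-1}(x)$ is the indicator function of $\alpha^{-1}$. For $\alpha=x$ we take $b_x=1$. The \emph{translate} of $e\in E$ by $\alpha$ is $e^\alpha_x=(eb_\alpha)_x\in E_x$. By \eqref{eq:renault},
\begin{equation}\label{eq:coeff}
 \langle e^\alpha_x,\xi_x\rangle=\big(b_\alpha^*(e\mid\xi)\big)(x)=(e\mid\xi)(\alpha^{-1}),\qquad\xi\in E,
\end{equation}
so $e^\alpha_x$ does not depend on the choice of $b_\alpha$. When $E$ is a closed submodule of $L^2(Z)^n$, Equation~\eqref{eq:bimodule} gives
\begin{equation}\label{eq:concrete}
 e^\alpha_x(z)=e(z\alpha)\,\sigma(z\alpha,\alpha^{-1}),
\end{equation}
first on $C_c(Z)^n$ and then by continuity. These are the translates considered in~\cite{BM21}.

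\begin{thm}\label{thm:frames}
Let $\{e_j\}_{j\in J}$ be a countable family in $E$. For $x\in X$, let $\mathcal{T}_x$ be the family of translates $\{(e_j)^\alpha_x\}_{j\in J,\,\alpha\in r^{-1}(x)}$.
\begin{enumerate}
\item[(i)] $\{e_j\}$ is a frame of $E$ if and only if $\sum_j(\xi\mid e_j)(e_j\mid\xi)$ converges in $B$ for every $\xi\in E$ and $\mathcal{T}_x$ is a normalised tight frame of $E_x$ for every $x\in X$.
\item[(ii)] $(e_i\mid e_j)=\delta_{ij}1$ for all $i,j$ if and only if $\mathcal{T}_x$ is orthonormal for every $x\in X$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The series converges under either condition, so we may put
\[
 c(\xi)=(\xi\mid\xi)-\sum_j(\xi\mid e_j)(e_j\mid\xi)\in B.
\]
By \eqref{eq:renault} and \eqref{eq:coeff},
\begin{equation}\label{eq:key}
 c(\xi)(x)=\|\xi_x\|^2-\sum_{j,\alpha}\big|\langle(e_j)^\alpha_x,\xi_x\rangle\big|^2 .
\end{equation}
Thus the $\mathcal{T}_x$ are all normalised tight frames exactly when every $c(\xi)$ vanishes on $X$. By \eqref{eq:frame}, $\{e_j\}$ is a frame exactly when every $c(\xi)$ is zero.

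Suppose that every $c(\xi)$ vanishes on $X$. Fix $\xi$ and write $c=c(\xi)=c^*$. For real $t$ we have $c\big(\xi(1+tc)\big)=c+2tc^2+t^2c^3$, and this too vanishes on $X$. Hence $c^*c=c^2$ vanishes on $X$, and $c=0$.

(ii) By \eqref{eq:coeff}, $\langle(e_i)^\alpha_x,(e_j)^\beta_x\rangle=\big((e_i\mid e_j)b_\beta\big)(\alpha^{-1})$. If $(e_i\mid e_j)=\delta_{ij}1$, this equals $\delta_{ij}\delta_{\alpha\beta}$. Conversely, orthonormality with $\beta=x$ says that $(e_i\mid e_j)$ and $\delta_{ij}1$ agree on $s^{-1}(x)$, and these sets cover $\calH$.
\end{proof}

For finite families there is no convergence condition, and the theorem reads as follows.

\begin{cor}\label{cor:finite}
The translates of a tuple $w\colon B^m\to E$ form a normalised tight frame of every $E_x$ if and only if $ww^*=1$. In that case $E\cong(w^*w)B^m$ is finitely generated and projective. They form an orthonormal basis of every $E_x$ if and only if $w$ is unitary.
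\end{cor}

\subsection{Projective modules and regular windows}

Fix $0\le k\le\infty$ and a projection $p\in M_n(\calA_k)$. Put $P=pL^2(Z)^n$ and $\calP=p\,\calE_k^n$, so that $P_x=\pi_x(p)\frakh_x^n$.

\begin{lemma}\label{lem:polar}
Suppose that the tuple $w\colon B^m\to P$ has entries in $\calP$ and has an adjointable right inverse. Then $v=(ww^*)^{-1/2}w$ has entries in $\calP$ and $vv^*=1$. If $w$ is invertible, then $v$ is unitary.
\end{lemma}

\begin{proof}
If $wu=1$, then $1=wuu^*w^*\le\|u\|^2ww^*$. So $ww^*$ is invertible on $P$, and only the claim $v_j\in\calP$ needs proof. Rescale $w$ so that $\|w\|\le1$, which does not change $v$. Then $T=p-ww^*$, as an operator on $L^2(Z)^n$, has $\|T\|<1$, and the binomial series gives
\begin{equation}\label{eq:series}
 v_j=\sum_{N\ge0}\binom{2N}{N}4^{-N}\,T^Nw_j .
\end{equation}
The coefficients are at most $1$.

Let $l\le k$ be finite and $\xi\in\calE_k^n$. Differentiate $T\xi=p\xi-\sum_jw_j(w_j\mid\xi)$ using \eqref{eq:leibniz}. The terms of $\nabla^\mu(T\xi)$ in which no derivative falls on $p$ or on a $w_j$ add up to $T\nabla^\mu\xi$. Bounding each remaining term by the product of the norms of its factors, we get $\|T\xi\|_{l,t}\le\lambda_l(t)\|\xi\|_{l,t}$, where
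\[
 \lambda_l(t)=\|T\|+\big(\|p\|_{l,t}-\|p\|\big)+\sum_j\big(\|w_j\|_{l,t}^2-\|w_j\|^2\big).
\]
This is a polynomial in $t$ with constant term $\|T\|$, so $\lambda_l(t)<1$ for small $t$. Hence \eqref{eq:series} converges in $\|\cdot\|_{l,t}$. As $l\le k$ was arbitrary, $v_j\in\calE_k^n\cap P=\calP$.
\end{proof}

\begin{thm}\label{thm:free}
The module $P$ has a finite frame with entries in $\calP$. For every $x\in X$, the translates of this frame form a normalised tight frame of $\pi_x(p)\frakh_x^n$, and their derivatives of order at most $k$ lie in $\frakh_x^n$. For each $m$, the following are equivalent.
\begin{enumerate}
\item[(a)] $P\cong B^m$ as right $B$-modules.
\item[(b)] $\calP\cong\calB_k^m$ as right $\calB_k$-modules.
\item[(c)] There are $v_1,\dots,v_m\in\calP$ whose translates form an orthonormal basis of $\pi_x(p)\frakh_x^n$ for every $x\in X$.
\end{enumerate}
The isomorphisms in (a) and (b) can then be chosen to preserve inner products.
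\end{thm}

\begin{proof}
Since $p$ is compact, there are tuples $w,u$ in $pC_c(Z)^n$ with $\|1_P-wu^*\|<1$. Then $w$ has the right inverse $u^*(wu^*)^{-1}$, and Lemma~\ref{lem:polar} turns it into a frame $f$ with entries in $\calP$. Its translates are normalised tight frames by Corollary~\ref{cor:finite}. They are localisations of the elements $f_jb_\alpha\in\calE_k^n$, which gives the claim about derivatives.

If (c) holds, then $v$ is unitary by Corollary~\ref{cor:finite}. The maps $v$ and $v^*$ restrict to mutually inverse maps between $\calB_k^m$ and $\calP$. This gives (a), (b) and the last assertion.

Now assume (a) or (b). The isomorphism from the free module is given by a tuple. Its inverse $R$ satisfies $R\xi=\sum_iR(f_i)(f_i\mid\xi)$. So both maps extend to adjointable operators between $B^m$ and $P$, which are mutually inverse by density. Invertibility is an open condition, so there is an invertible tuple $w\colon B^m\to P$ with entries in $pC_c(Z)^n$. Lemma~\ref{lem:polar} turns it into a unitary tuple with entries in $\calP$, and Corollary~\ref{cor:finite} gives (c).
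\end{proof}

\begin{remark}[The choice of frame]
Choose the frame as in (c) when $P$ is free, and arbitrarily otherwise. Its translates are then orthonormal bases if and only if $P\cong B^m$, where $m$ is its length. This is the formulation of~\cite{BM21}, where the frame is likewise chosen during the proof.

Some choice is necessary in general. If $v\colon B^m\to P$ is unitary, the frames of length $m$ are the tuples $vs^*$ with $s\in M_m(B)$ an isometry. Such a frame gives orthonormal bases exactly when $s$ is unitary. So every frame of length $m$ will do if $M_m(B)$ is finite, for example if $B$ has a faithful trace, but not if $B$ is a Cuntz algebra.
\end{remark}

\section{Wannier bases for the Delone groupoid}\label{sec:delone}

\subsection{The transversal and its localisation}

Let $\Lambda\subset\R^d$ be a Delone set and $\Omega$ its hull, the compact closure of the set of its translates. Let $\calG=\Omega\rtimes\R^d$, with $r(\calL,x)=\calL$ and $s(\calL,x)=\calL-x$. The set $\Omega_0=\{\calL\in\Omega:0\in\calL\}$ is a compact abstract transversal, and the reduction of $\calG$ to it is \'etale \cite[Proposition 2.16]{BM19}. This puts us in the second case of Section~\ref{subsec:equiv}, for any normalised $2$-cocycle $\sigma$ on $\calG$.

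Let $\partial_i$ and $\nabla_i$ be multiplication by $x_i$. These maps satisfy \eqref{eq:leibniz}. They are closable because, up to a constant factor, they are restrictions of the generators of the isometric group $(\tau_qf)(\calL,x)=e^{i\langle q,x\rangle}f(\calL,x)$, $q\in\R^d$.

For $\calL\in\Omega_0$ we identify $\frakh_\calL$ with $L^2(\R^d)$ by $\xi_\calL(x)=\xi(\calL-x,-x)$, and label translates by the points $y\in\calL$. Equation~\eqref{eq:concrete} gives $|\xi^y_\calL(x)|=|\xi_{\calL-y}(x-y)|$. Hence, for $\xi\in\calE_k^n$,
\begin{equation}\label{eq:decay}
 \big\|(x-y)^\mu\,\xi^y_\calL\big\|_{L^2}\le\|\nabla^\mu\xi\|,\qquad|\mu|\le k .
\end{equation}
Theorem~\ref{thm:free} therefore specialises as follows.

\begin{cor}\label{cor:delone}
Let $0\le k\le\infty$ and let $p\in M_n(\calA_k)$ be a projection. There are finitely many $v_j\in\calP$ such that, for each $\calL\in\Omega_0$, the functions $(v_j)^y_\calL$ with $y\in\calL$ form a normalised tight frame of $\pi_\calL(p)L^2(\R^d,\C^n)$ with the decay \eqref{eq:decay}. There are $m$ such windows giving an orthonormal basis for every $\calL$ if and only if $P\cong B^m$, if and only if $\calP\cong\calB_k^m$.
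\end{cor}

\subsection{Hamiltonians with Delone potentials}

Take the cocycle $e^{-i\langle x,\theta y\rangle}$ of a constant magnetic field, with $\theta$ a real antisymmetric matrix. Then $\xi^y_\calL=U_y\xi_{\calL-y}$, where $(U_y\psi)(x)=e^{-i\langle x,\theta y\rangle}\psi(x-y)$ is the magnetic translation.

The operator $\pi_\calL(f)$ has kernel $e^{-i\langle x,\theta x'\rangle}f(\calL-x,x'-x)$, and this formula defines the regular representation of $A$ at any $\calL\in\Omega$. These representations depend strongly continuously on $\calL$ and are unitarily equivalent along orbits. The orbit of $\Lambda$ is dense, so $\pi_\Lambda$ is isometric.

On $L^2(\R^d,\C^n)$ consider
\[
 H_\calL=\sum_{j=1}^d\Pi_j^2+\sum_{y\in\calL}V(\cdot-y),\qquad \Pi_j=-i\frac{\partial}{\partial x_j}+(\theta x)_j .
\]
We assume that the total potential is bounded and that the family is affiliated to $M_n(A)$. This means that for each $\varphi\in C_0(\R)$ there is $a\in M_n(A)$ with $\pi_\calL(a)=\varphi(H_\calL)$ for all $\calL\in\Omega$. By~\cite{Bel92,BHZ00}, both assumptions hold for the potentials used in~\cite{BM21}. These are the real, integrable, uniformly continuous $V$ with $|V(x)|\le K\int_{|x-x'|<r/2}|V(x')|\,\mathrm{d}x'$, where $\Lambda$ is $r$-uniformly discrete.

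Let $\Delta$ be a compact part of the spectrum of $H_\Lambda$, at positive distance from the rest. Since $\pi_\Lambda$ is faithful, the spectrum of $H_\Lambda$ contains that of every $H_\calL$. So there is a projection $p\in M_n(A)$ with $\pi_\calL(p)=\chi_\Delta(H_\calL)$ for all $\calL$.

\begin{cor}\label{cor:schrodinger}
The projection $p$ lies in $M_n(\calA_\infty)$, so Corollary~\ref{cor:delone} applies with $k=\infty$ to the spaces $\chi_\Delta(H_\calL)L^2(\R^d,\C^n)$. In both of its assertions the windows can be chosen so that, for some $t>0$,
\[
 \sup_{\calL\in\Omega_0,\ y\in\calL}\big\|e^{t|x-y|}\,(v_j)^y_\calL\big\|_{L^2}<\infty .
\]
\end{cor}

\begin{proof}
Conjugation by $e^{i\langle q,x\rangle}$ shifts $\Pi$ to $\Pi+q$. For a contour enclosing $\Delta$ and no other spectrum, this gives
\[
 \pi_\Lambda(\tau_qp)=\frac1{2\pi i}\oint\big(\zeta-H_\Lambda-2\langle q,\Pi\rangle-|q|^2\big)^{-1}\mathrm{d}\zeta .
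\]
The operators $\Pi_j(\zeta-H_\Lambda)^{-1}$ are uniformly bounded on the contour. The Neumann series therefore expands $\tau_qp$ as an absolutely convergent power series in $q$ near $0$. In particular $q\mapsto\tau_qp$ is smooth.

For $g\in C_c^\infty(\R^d)$, the map $a\mapsto\int g(q)\tau_q(a)\,\mathrm{d}q$ preserves $C_c(\calG)$ and is bounded from the $C^*$-norm to each norm $\|\cdot\|_{l,1}$. It thus sends $A$ into $\calA_\infty$. As $g$ runs through a sequence of mollifiers, the images of $p$ converge to $p$ with all derivatives. Hence $p\in M_n(\calA_\infty)$.

Write $\|\cdot\|_{\infty,t}=\sup_l\|\cdot\|_{l,t}$. The power series shows that $\|p\|_{\infty,t}<\infty$ for small $t$. Also $\|\xi\|_{\infty,t}<\infty$ for $\xi\in C_c(Z)^n$, because on functions supported in a fixed compact set the module norm is bounded by a multiple of the supremum norm. The tuples $w$ in the proof of Theorem~\ref{thm:free} lie in $pC_c(Z)^n$, so $\|w_j\|_{\infty,t}<\infty$ for small $t$.

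In Lemma~\ref{lem:polar}, $\sup_l\lambda_l(t)$ is now a convergent power series with constant term $\|T\|$, and is less than $1$ for small $t$. Then \eqref{eq:series} gives $\|v_j\|_{\infty,t}<\infty$. Finally, $e^{t|x|}\le\sum_\mu t^{|\mu|}|x^\mu|/\mu!$, so \eqref{eq:decay} bounds the supremum in the statement by $\|v_j\|_{\infty,t}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE20} A.~Austad and U.~Enstad, Heisenberg modules as function spaces, \emph{J. Fourier Anal. Appl.} 26 (2020), article 24.

\bibitem{BEV22} E.~B\'edos, U.~Enstad and J.~T.~van Velthoven, Smooth lattice orbits of nilpotent groups and strict comparison of projections, \emph{J. Funct. Anal.} 283 (2022), 109572.

\bibitem{Bel92} J.~Bellissard, Gap labelling theorems for Schr\"odinger operators, in \emph{From Number Theory to Physics}, Springer, 1992, 538--630.

\bibitem{BHZ00} J.~Bellissard, D.~Herrmann and M.~Zarrouati, Hulls of aperiodic solids and gap labelling theorems, in \emph{Directions in Mathematical Quasicrystals}, CRM Monogr. Ser. 13, Amer. Math. Soc., 2000, 207--258.

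\bibitem{BC91} B.~Blackadar and J.~Cuntz, Differential Banach algebra norms and smooth subalgebras of $C^*$-algebras, \emph{J. Operator Theory} 26 (1991), 255--282.

\bibitem{Bols26} A.~Bols, Localization dichotomy for Hall insulators on the lattice, arXiv:2610.08278.

\bibitem{BM19} C.~Bourne and B.~Mesland, Index theory and topological phases of aperiodic lattices, \emph{Ann. Henri Poincar\'e} 20 (2019), 1969--2038.

\bibitem{BM21} C.~Bourne and B.~Mesland, Localised module frames and Wannier bases from groupoid Morita equivalences, \emph{J. Fourier Anal. Appl.} 27 (2021), article 69. Statement numbers refer to arXiv:2009.13806.

\bibitem{CT73} J.-M.~Combes and L.~Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, \emph{Comm. Math. Phys.} 34 (1973), 251--270.

\bibitem{FL02} M.~Frank and D.~R.~Larson, Frames in Hilbert $C^*$-modules and $C^*$-algebras, \emph{J. Operator Theory} 48 (2002), 273--314.

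\bibitem{Kuc09} P.~Kuchment, Tight frames of exponentially decaying Wannier functions, \emph{J. Phys. A} 42 (2009), 025203.

\bibitem{LMZ26} R.~Liu, X.~Ma and Y.~Zheng, Full Gabor frames, its existence problem, and a non-uniform Balian--Low type theorem, arXiv:2606.19800.

\bibitem{LT20} M.~Ludewig and G.~C.~Thiang, Good Wannier bases in Hilbert modules associated to topological insulators, \emph{J. Math. Phys.} 61 (2020), 061902.

\bibitem{Luef09} F.~Luef, Projective modules over noncommutative tori are multi-window Gabor frames for modulation spaces, \emph{J. Funct. Anal.} 257 (2009), 1921--1946.

\bibitem{MRW87} P.~S.~Muhly, J.~Renault and D.~P.~Williams, Equivalence and isomorphism for groupoid $C^*$-algebras, \emph{J. Operator Theory} 17 (1987), 3--22.

\bibitem{Ren80} J.~Renault, \emph{A Groupoid Approach to $C^*$-Algebras}, Lecture Notes in Math. 793, Springer, 1980.

\bibitem{Rie88} M.~A.~Rieffel, Projective modules over higher-dimensional noncommutative tori, \emph{Canad. J. Math.} 40 (1988), 257--338.

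\bibitem{SW12} A.~Sims and D.~P.~Williams, Renault's equivalence theorem for reduced groupoid $C^*$-algebras, \emph{J. Operator Theory} 68 (2012), 223--239.

\bibitem{SW13} A.~Sims and D.~P.~Williams, An equivalence theorem for reduced Fell bundle $C^*$-algebras, \emph{New York J. Math.} 19 (2013), 159--178.

\end{thebibliography}

\end{document}
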